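\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,amsmath,hyperref}
\numberwithin{equation}{section}

\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\dlog}{\operatorname{dlog}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The ACC for foliations in positive characteristic]{Uniform rational polytopes and the global ACC for foliations in positive characteristic}
\author{Claude}
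\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the ACC theorems for foliations hold in characteristic $p>0$ in dimension two. For the adjoint divisors $tK_{\Ff}+(1-t)K_X$ of $p$-closed foliations on normal surfaces, each of the global ACC, the ACC for lc thresholds, and the existence of uniform rational polytopes holds if and only if $t\leq 1-\frac1p$. Above this value all three fail in every dimension and every nontrivial rank. In particular, they fail for $K_{\Ff}$ itself.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and foliations are closed under $p$-th powers.

Over $\mathbb C$, the ACC theorems of \cite{HMX14} have counterparts for foliations. Chen proved the ACC for lc thresholds in dimension at most three and the global ACC on surfaces \cite{Che22}. Liu, Meng, and Xie constructed uniform rational lc polytopes in dimension at most three and deduced the global ACC for foliated threefolds \cite{LMX24}. In characteristic $p$, Bernasconi showed that the cone theorem and the base-point-freeness theorem fail for foliations \cite{Ber24}. It is therefore natural to ask what remains of the ACC theorems.

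We answer this question for surfaces, and for the whole family of adjoint divisors
$$K_t:=tK_{\Ff}+(1-t)K_X,\qquad 0\leq t\leq 1,$$
studied in \cite{SS23,CHL+24}. We write $(X,\Ff,B,t)$ for the structure with log canonical divisor $K_t+B$. For $t=1$ it is a foliated triple, and for $t=0$ it is a usual pair.

\begin{thm}\label{thm: main}
Fix $t\in[0,1]$, and consider structures $(X,\Ff,B,t)$ where $X$ is a normal surface and $\Ff$ has rank one. The following are equivalent.
\begin{enumerate}
\item $t\leq 1-\frac1p$.
\item \textup{(Global ACC)} For every DCC set $\Gamma\subset[0,1]$ there is a finite set $\Gamma_0$ with the following property. If $X$ is projective, $(X,\Ff,B,t)$ is lc, $K_t+B\equiv0$, and $B\in\Gamma$, then $B\in\Gamma_0$.
\item \textup{(ACC for lc thresholds)} For every DCC set $\Gamma\subset[0,\infty)$, the thresholds $\lct(X,\Ff,B,t;D)$ with $B,D\in\Gamma$ form an ACC set.
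\item \textup{(Uniform rational polytopes)} Every $\mathbf v_0\in\Rr_{>0}^m$ has a neighborhood $U$ in its envelope over $\Qq(t)$ with the following property. If $B_1,\dots,B_m\geq0$ are Weil divisors and $(X,\Ff,\sum v_jB_j,t)$ is lc for $\mathbf v=\mathbf v_0$, then it is lc for all $\mathbf v\in U$.
\end{enumerate}
\end{thm}

No assumption is made on the singularities of $X$. They can be worse than log canonical. The negative half of the theorem does not depend on the dimension, and it is visible for constant vector fields on affine space.

\begin{thm}\label{thm: failure}
Let $1-\frac1p<t\leq1$ and $n>r\geq1$.
\begin{enumerate}
\item Let $\Ff$ be the foliation on $\Aa^n$ generated by $r$ coordinate vector fields. The thresholds $\lct(\Aa^n,\Ff,0,t;D)$ of reduced divisors $D$ are dense in $[1-t,\frac1p]$.
\item There are projective lc structures $(X_l,\Ff_l,b_lD_l,t)$ of dimension $n$ and rank $r$ such that $D_l\neq0$ is reduced, $K_t+b_lD_l\equiv0$, and $b_l$ is strictly increasing.
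\end{enumerate}
\end{thm}

Taking $t=1$, we see that the global ACC, the uniform polytopes, and the rationality of accumulation points proved in \cite{LMX24} have no analogue in any positive characteristic.

\begin{cor}\label{cor: accumulation}
Let $t\in[0,1]$ be rational and let $\Gamma\subset[0,1]\cap\Qq$ be a finite set containing $0$. Consider the thresholds $\lct(X,\Ff,B,t;D)$ on surfaces, with $B\in\Gamma$ and $D$ integral. Their accumulation points are all rational if and only if $t\leq1-\frac1p$.
\end{cor}

The constant $1-\frac1p$ has an explanation that is valid in every dimension. It is the largest $t$ for which the coefficient $t+\frac1p$ below is at most one.

\begin{thm}\label{thm: comparison}
Let $X$ be a smooth variety and $u$ a regular function such that $du$ vanishes only in codimension at least two. Let $\Ff=\ker du$ and $T=\{g^p=u\}\subset X\times\Aa^1_g$. For $0\leq t\leq1-\frac1p$ and $B\geq0$, the structure $(X,\Ff,B,t)$ is lc if and only if the usual pair
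$$\Big(X\times\Aa^1,\ B\times\Aa^1+\big(t+\tfrac1p\big)T\Big)$$
is lc.
\end{thm}

\begin{rem}[Scope]
The positive half of Theorem \ref{thm: main} is proved only for surfaces, so it falls short of a full characteristic $p$ counterpart of \cite{LMX24}. In higher dimension, Theorem \ref{thm: comparison} only reduces a special case to usual pairs. Nothing is claimed here about characteristic zero or about the DCC for volumes.
\end{rem}

\begin{rem}[Earlier work]
For $t=0$, the ACC statements in Theorem \ref{thm: main} go back to Alexeev \cite{Ale93,Ale94}, and uniform polytopes for complex pairs are due to \cite{HLS19}. The comparison of discrepancies on $X$ and $X/\Ff$ is due to Posva \cite{Pos23}. Hiroi \cite{Hir26} singled out the value $t=1-\frac1p$, which detects the singularities of $X/\Ff$. Convex combinations of canonical divisors along an inseparable morphism also occur in Witaszek's canonical bundle formula \cite{Wit21}. The varieties in Theorem \ref{thm: failure}(2) are built from the covers used in \cite{Ber24}. The count of blow-ups in Section \ref{sec: global} adapts an idea of Alexeev and Mori \cite{AM04}.
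\end{rem}

\noindent\textit{Idea and sketch of the proof}. Let $\pi:X\to Z=X/\Ff$ be the quotient. Then $K_t=\alpha K_X+\beta\pi^*K_Z$, and $\alpha\geq0$ exactly when $t\leq1-\frac1p$. This does not reduce the problem to usual pairs, because the combination can be lc when neither $X$ nor $Z$ is. However, along a curve of maximal coefficient, one of the two surfaces is plt at every point that meets the rest of the boundary. That surface bounds the denominators on both sides. This gives an adjunction formula with DCC coefficients, from which the two local statements follow.

For the global ACC, the main case is a surface of Picard number one whose adjoint log discrepancies are bounded away from zero. One of $X$ and $Z$ is then a numerical del Pezzo surface. It need not be lc, so Alexeev's boundedness theorem does not apply. We use the adjunction formula to show that a singular point of large index contains a long chain of $(-2)$-curves, and we exclude such chains by means of a ruling.

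\medskip

\noindent\textit{Structure of this paper.} Section \ref{sec: prelim} fixes the notation. Section \ref{sec: adjunction} contains the adjunction formula. The local statements are proved in Section \ref{sec: local} and the global ACC in Section \ref{sec: global}. Section \ref{sec: proofs} treats higher dimensions and completes the proofs.

\section{Preliminaries}\label{sec: prelim}

\subsection{Sets}
We write $B\in\Gamma$ if the coefficients of $B$ lie in $\Gamma$. The \emph{envelope} of $\mathbf v_0\in\Rr^m$ over a field $L\subset\Rr$ is the smallest affine subspace defined over $L$ that contains $\mathbf v_0$. An affine function with coefficients in $L$ that vanishes at $\mathbf v_0$ vanishes on the envelope. We use the following standard fact repeatedly.

\begin{lem}\label{lem: dcc}
Let $\Gamma\subset[0,\infty)$ be a DCC set. The finite sums of elements of $\Gamma$ form a DCC set. For each $c$, only finitely many elements of $\Gamma$ occur in a sum that equals $c$.
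\end{lem}

\subsection{Foliations}
For a prime divisor $E$ on or over $X$, put $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise. Put $A_X(E)=1+a(E,X)$ and $A_{\Ff}(E)=\epsilon(E)+a(E,\Ff)$. The log discrepancy of $(X,\Ff,B,t)$ is
$$a(E)=(1-t)A_X(E)+tA_{\Ff}(E)-\ord_EB.$$
The structure is \emph{lc} if $B\geq0$ and $a(E)\geq0$ for all $E$. Thresholds are defined as usual. On normal surfaces we use Mumford's pullback and intersection numbers, so no Cartier condition is needed. We extend these functions homogeneously to multiples $v$ of $\ord_E$.

Suppose that $\det\Ff$ is locally generated by $\xi_1\wedge\dots\wedge\xi_r$. At the generic point of $E$, the sheaf $\det(\Ff\cap T(-\log E))$ is generated by $z^{A_{\Ff}(E)}\xi_1\wedge\dots\wedge\xi_r$, where $z$ is a uniformizer. Pairing with $\dlog g_1\wedge\dots\wedge\dlog g_r$ gives
\begin{equation}\label{eq: jacobian}
A_{\Ff}(v)\geq\sum_iv(g_i)-v\big(\det(\xi_ig_j)\big)
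\end{equation}
for all rational functions $g_i$ with nonzero determinant.

\subsection{Weighted pairs}
From here to the end of Section \ref{sec: global}, a surface is a normal separated algebraic space of dimension two with a quasi-projective resolution. Every complete negative definite curve can then be contracted \cite{Art70}. In particular, each exceptional prime divisor $E$ over $X$ has an \emph{extraction} $Y\to X$, whose only exceptional curve is $E$. Local questions are \'etale local.

Let $\Ff$ be a foliation of rank one on a surface $X$. Its quotient $\pi:X\to Z$ is purely inseparable of degree $p$, and every such morphism is a quotient of this kind. Each model $Y$ of $X$ has a quotient $Z_Y$. By \cite{RS76} and \cite[Proposition 2.10]{PW22},
$$\pi^*K_Z=K_X+(p-1)K_{\Ff},\qquad \pi^*E_Z=e(E)E,\qquad e(E)=1+(p-1)\epsilon(E),$$
where $E_Z$ is the image of $E$. Let $A_Z(E)$ be $e(E)$ times the log discrepancy of $E_Z$ over $Z$. Then $A_Z=A_X+(p-1)A_{\Ff}$. Hence
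\begin{equation}\label{eq: weights}
K_t=\alpha K_X+\beta\pi^*K_Z,\qquad\alpha=1-\frac{pt}{p-1},\qquad\beta=\frac{t}{p-1}.
\end{equation}

\begin{defn}
Fix real numbers $\alpha,\beta\geq0$, not both zero. A \emph{weighted pair} $(X,B)$ consists of $\pi:X\to Z$ as above and an $\Rr$-divisor $B\geq0$ on $X$. We put
\begin{gather*}
\KK_X=\alpha K_X+\beta\pi^*K_Z,\qquad a(E)=\alpha A_X(E)+\beta A_Z(E)-\ord_EB,\\
w(E)=\alpha+\beta e(E),\qquad\lambda(E)=\alpha+\beta p/e(E),\qquad\Lambda=\alpha+p\beta.
\end{gather*}
The weighted pair is \emph{lc} if $a(E)\geq0$ for all $E$.
\end{defn}

The coefficient of $E$ in the crepant pullback of $\KK_X+B$ is $w(E)-a(E)$. Both $w(E)$ and $\lambda(E)$ lie in $\{\alpha+\beta,\Lambda\}$. For $t\leq1-\frac1p$, the structure $(X,\Ff,B,t)$ is a weighted pair with the same log discrepancies. All constants below may depend on $p,\alpha,\beta$.

The roles of $X$ and $Z$ can be exchanged. Let $\rho:X'\to X$ be the normalization in $k(Z)^{1/p}$. It has degree $p$, and $\pi\rho$ is the Frobenius. Therefore
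$$\rho^*(\KK_X+B)=p\beta K_{X'}+\alpha\rho^*K_X+\rho^*B.$$
This is a weighted pair with weights $(p\beta,\alpha)$. Each coefficient and each log discrepancy is multiplied by $1$ or $p$. We call this operation \emph{exchanging the sides}.

\begin{lem}\label{lem: resolution}
Locally on $X$, there are a resolution $Y\to X$ and a reduced snc divisor $\Sigma=\sum E_j$, containing the exceptional curves and any given curves, such that $(Y,\Sigma)$ and $(Z_Y,\Sigma_Z)$ are both lc. If $\Sigma$ contains the strict transform of $B$, then $(X,B)$ is lc if and only if $a(E_j)\geq0$ for all $j$.
\end{lem}

\begin{proof}
Write $k(Z)=k(X)^p(u)$ with $u$ regular. After multiplying $u$ by a $p$-th power, we may assume that it is a multiple of $h^p$, where $h$ vanishes on the given curves and at the singular points. Resolve $X$ and apply Giraud's theorem \cite{Gir83} (see also \cite{Pos24}). It says that, after finitely many blow-ups, the zero locus of $du$ is an snc divisor $\Sigma$, and the coefficients of $du$ in $\Omega_Y^1(\log\Sigma)$ generate an invertible ideal.

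Thus $\Ff_Y\cap T_Y(-\log\Sigma)$ is a subbundle. For a local generator $\xi$ of it, there is a function $g$ such that $\xi(g)/g$ is a unit. As in \eqref{eq: jacobian}, it follows that $K_{\Ff_Y}+\sum\epsilon(E_j)E_j$ has nonnegative log discrepancies. Since
$$\pi^*(K_{Z_Y}+\Sigma_Z)=K_Y+\Sigma+(p-1)\Big(K_{\Ff_Y}+\sum\epsilon(E_j)E_j\Big),$$
the pair $(Z_Y,\Sigma_Z)$ is lc. Consequently $a(E)\geq\sum_ja(E_j)\ord_EE_j$ for every $E$ over $Y$.
\end{proof}

\section{A precise adjunction formula}\label{sec: adjunction}

Let $E$ be a curve on $X$ and let $B=\sum b_jB_j$, where $b_j>0$ and the $B_j$ are effective Weil divisors that do not contain $E$. The map $E^\nu\to E_Z^\nu$ of normalizations is bijective of degree $p/e(E)$. For $P\in E^\nu$, let $\delta_X(P)$ and $\delta_Z(P)$ be the coefficients at $P$ of the differents of $(X,E)$ and $(Z,E_Z)$. They are nonnegative. Put $\beta_E=\beta p/e(E)$, $\lambda=\lambda(E)=\alpha+\beta_E$, and
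$$d_P=\alpha\delta_X(P)+\beta_E\delta_Z(P)+(B\cdot E)_P\geq0.$$
If $E$ is complete of geometric genus $g$, adjunction on $X$ and on $Z$ gives
\begin{equation}\label{eq: adjunction}
(\KK_X+w(E)E+B)\cdot E=\lambda(2g-2)+\sum_Pd_P.
\end{equation}
Applying this on the extraction of an exceptional divisor $E$, we obtain
\begin{equation}\label{eq: extraction}
a(E)\,|E^2|=\lambda(2-2g)-\sum_Pd_P\leq2\Lambda.
\end{equation}

\begin{thm}\label{thm: adjunction}
Each $P\in E^\nu$ is of one of the following two types.
\begin{enumerate}
\item[(a)] There is a positive integer $M$ such that $MD$ is Cartier for every Weil divisor $D$ on the henselization of $X$ at the image of $P$. Moreover $\delta_X(P),\delta_Z(P)\geq1-p^2/M$, and
\begin{equation}\label{eq: different}
d_P=\lambda-\frac{\lambda p^2-\gamma}{M},\qquad\gamma=\alpha n'+\beta n''+\sum_jn_jb_j.
\end{equation}
Here $n',n''$ and $n_j=M(B_j\cdot E)_P$ are nonnegative integers. They and $M$ do not depend on the $b_j$.
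\item[(b)] Each of $\delta_X(P)$ and $\delta_Z(P)$ that has positive weight is at least $1$. In this case $d_P\geq\lambda+(B\cdot E)_P$.
\end{enumerate}
If $d_P\neq0$, then $d_P$ is at least the smallest positive number among $\alpha/2$, $\beta/2$, and the $b_j/p$. If $(X,w(E)E+B)$ is lc, then $d_P\leq\lambda$.
\end{thm}

\begin{proof}
We use the classification of surface pairs \cite[\S3.3, \S4.1]{Kol13}. If a coefficient of the different of a reduced curve is less than $1$, then the pair is plt at that point. The coefficient is then $1-1/m$, and the class group of the henselization is cyclic of order $m$. The surface is smooth there if $m=1$.

Suppose that (b) fails. Then one side of positive weight is plt, say of order $m$. The Frobenius factors through $\pi$, so $M=pm$ kills the local class groups of both sides. Hence $\delta_X(P)$, $\delta_Z(P)$, and $(B_j\cdot E)_P$ lie in $\frac1M\Zz$. On the other side, either the different is at least $1$, or the pair is plt of some order $m'$. In the second case $pm'$ kills the class group of the first side, so $m\leq pm'$. Thus both differents are at least $1-p^2/M$. This proves (a).

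A nonzero different is at least $\frac12$. If a side of positive weight has different zero, we can take $M=p$. This gives the lower bound.

Finally, take a resolution as in Lemma \ref{lem: resolution} such that $\Sigma$ contains $E$ and $B$. Let $\delta'_X$ and $\delta'_Z$ be the differents of $(Y,\Sigma)$ and $(Z_Y,\Sigma_Z)$ at $P$. They are at most $1$, because these pairs are lc. Differents are preserved by crepant pullback, so
$$d_P=\alpha\delta'_X+\beta_E\delta'_Z-\sum_{E_j\neq E}a(E_j)(E_j\cdot E)_P\leq\lambda.\qedhere$$
\end{proof}

\begin{cor}\label{cor: curve}
Let $\Gamma$ be a DCC set. Suppose that $E$ is complete, $(X,w(E)E+B)$ is lc, and $B\in\Gamma$.
\begin{enumerate}
\item The number $(\KK_X+w(E)E+B)\cdot E$ lies in a DCC set depending only on $\Gamma$.
\item If this number is zero, then the coefficient of every component of $B$ that meets $E$ lies in a finite set depending only on $\Gamma$.
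\end{enumerate}
\end{cor}

\begin{proof}
At a point of type (b) we have $d_P=\lambda$ and $(B\cdot E)_P=0$. At a point of type (a) we have $\gamma\leq\lambda p^2$, and $\gamma$ lies in a DCC set. By \eqref{eq: different}, all the $d_P$ lie in a DCC set. This gives (1).

In case (2), Lemma \ref{lem: dcc} shows that the $d_P$ lie in a finite set. A point on $B$ has type (a). There, either $\gamma=\lambda p^2$, or $\lambda-d_P$ is bounded below and so $M$ is bounded. In both cases $\gamma$ lies in a finite set, and we apply Lemma \ref{lem: dcc} again.
\end{proof}

\section{Uniform rational polytopes}\label{sec: local}

\begin{thm}\label{thm: acc}
For a DCC set $\Gamma$, the lc thresholds of nonzero divisors $D\in\Gamma$ with respect to lc weighted pairs $(X,B)$ with $B\in\Gamma$ form an ACC set.
\end{thm}

\begin{proof}
Suppose that the thresholds $c_i$ of $D_i$ with respect to $(X_i,B_i)$ increase strictly. The coefficients of the divisors $B_i+c_iD_i$ lie in a DCC set. By Lemma \ref{lem: resolution}, there is a divisor $E_i$ of log discrepancy zero for $B_i+c_iD_i$ with $\ord_{E_i}D_i>0$.

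If $E_i$ lies on $X_i$, it is a component of $D_i$ with coefficient $w(E_i)$ in $B_i+c_iD_i$. Otherwise, some component of $D_i$ meets $E_i$ on the extraction, and Corollary \ref{cor: curve}(2) applies. In both cases $b_i+c_id_i$ lies in a finite set for some $b_i,d_i\in\Gamma$ with $d_i>0$. Along a subsequence, $b_i$ and $d_i$ are nondecreasing. This is a contradiction.
\end{proof}

\begin{thm}\label{thm: polytope}
Let $\mathbf v_0\in\Rr_{>0}^m$ and let $V$ be its envelope over $L=\Qq(\alpha,\beta)$. There is a neighborhood $U\subset V$ of $\mathbf v_0$ with the following property. If a weighted pair $(X,\sum v_jB_j)$, with $B_j\geq0$ Weil divisors, is lc for $\mathbf v=\mathbf v_0$, then it is lc for all $\mathbf v\in U$.
\end{thm}

\begin{proof}
Suppose not. On segments from $\mathbf v_0$ to non-lc points, take the last lc point. By Lemma \ref{lem: resolution}, we get weighted pairs on surfaces $X_i$, points $\mathbf u_i\to\mathbf v_0$ in $V$, and divisors $E_i$ with the following properties. The $i$-th pair is lc at $\mathbf u_i$. The log discrepancy $a_i(\mathbf v)$ of $E_i$ is an affine function over $L$ that vanishes at $\mathbf u_i$ but not on all of $V$. We pass to subsequences freely.

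Suppose that $E_i$ lies on $X_i$. Then $a_i(\mathbf v)=w(E_i)-\sum n_jv_j$ with integers $n_j\geq0$. These integers are bounded, so $a_i$ is independent of $i$. It vanishes at $\mathbf v_0$, hence on $V$, which is a contradiction.

So $E_i$ is exceptional, and we apply Theorem \ref{thm: adjunction} on its extraction. By \eqref{eq: extraction}, the genus is at most one, and the number of points with $d_P\neq0$ is bounded. At a point of type (b), $d_P$ is the constant $\lambda$. At a point of type (a), $d_P=\lambda-\ell_P(\mathbf v)/M_P$ with $\ell_P(\mathbf u_i)\geq0$. By \eqref{eq: different}, this inequality leaves finitely many possibilities for the affine function $\ell_P$.

We may therefore assume that the $\ell_P$ are independent of $i$, and that each $M_P$ is either constant or tends to infinity. Then
$$|E_i^2|\,a_i(\mathbf v)=h(\mathbf v)+\sum_{M_P\to\infty}\frac{\ell_P(\mathbf v)}{M_P}$$
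for a fixed affine function $h$ over $L$. Evaluating at $\mathbf u_i$ and letting $i\to\infty$ gives $h(\mathbf v_0)=0$. Hence $h$ vanishes on $V$. The remaining terms are nonnegative at $\mathbf u_i$ and have sum zero, so each of these $\ell_P$ vanishes at every $\mathbf u_i$. They then vanish at $\mathbf v_0$, and so on $V$. Thus $a_i$ vanishes on $V$, which is a contradiction.
\end{proof}

\section{The global ACC}\label{sec: global}

In this section all surfaces are proper. The Picard number is the dimension of the space of numerical classes of Weil divisors.

\begin{thm}\label{thm: global}
Let $\Gamma$ be a DCC set. The coefficients of lc weighted pairs $(X,B)$ with $B\in\Gamma$ and $\KK_X+B\equiv0$ lie in a finite set.
\end{thm}

\subsection{Reduction to Picard number one}

\begin{lem}\label{lem: fibration}
Let $Y$ be a smooth surface with a $\Pp^1$-fibration, and suppose that $\KK_Y+B_Y\equiv0$. If the horizontal coefficients of $B_Y$ lie in a DCC set $\Gamma\subset[0,\infty)$, then they lie in a finite set depending only on $\Gamma$.
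\end{lem}

\begin{proof}
For a general fiber $f$, we have $\KK_Y\cdot f\in-2\alpha+\beta\Zz$. This number is at most $0$, and it is at least $-2\Lambda$ by \eqref{eq: adjunction}. So $B_Y\cdot f$ lies in a finite set. Apply Lemma \ref{lem: dcc}.
\end{proof}

\begin{lem}\label{lem: mmp}
Let $(X,B)$ be an lc weighted pair with $\KK_X+B\equiv0$, and let $S$ be a component of $B$. After successively contracting curves $R$ with $R^2<0<S\cdot R$, and possibly exchanging the sides, one of the following holds.
\begin{enumerate}
\item $X$ has Picard number one.
\item $X$ has a $\Pp^1$-fibration for which $S$ is horizontal.
\end{enumerate}
The contractions are crepant and do not contract $S$.
\end{lem}

\begin{proof}
Suppose that the Picard number is at least two. Choose an extremal ray $R$ of $\overline{NE}(X)$ with $S\cdot R>0$. If $R^2<0$, then $R$ is spanned by a curve other than $S$. We contract it and repeat.

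Otherwise $R$ is nef and $R^2=0$. Then $\KK_X\cdot R=-B\cdot R<0$, so after exchanging the sides we may assume that $K_X\cdot R<0$. Let $Y$ be the minimal resolution, and pull $R$ back to $Y$. We have $K_Y\cdot R<0$, and $K_Y$ is nonnegative on exceptional curves. The cone theorem on $Y$ and the extremality of $R$ show that $R$ is spanned by a curve on $X$. So $R$ is a rational nef class with $R^2=0$ and $K_Y\cdot R<0$. By Riemann--Roch it defines a $\Pp^1$-fibration of $Y$. The exceptional curves are vertical, so the fibration descends to $X$.
\end{proof}

\subsection{Bounding the index}
For a negative definite configuration of curves, let $G$ be minus the inverse of its intersection matrix. The entries of $G$ are positive when the configuration is connected. The \emph{index} of a singular point is the least positive integer $I$ such that $IG$ is integral for its minimal resolution.

\begin{prop}\label{prop: index}
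Assume that $\alpha>0$ and fix $\varepsilon>0$. Let $X$ have Picard number one, with $-K_X$ numerically positive. Suppose that the weighted pair $(X,0)$ satisfies $a(E)\geq\varepsilon$ for every exceptional divisor $E$. Then the singular points of $X$ that are not Du Val have index bounded in terms of $\varepsilon$.
\end{prop}

\begin{proof}
\noindent\textbf{Step 1}. We show that the singularities are rational.

Let $Y$ be the minimal resolution and let $K_Y+\Delta$ be the pullback of $K_X$, so that $\Delta\geq0$. The divisor $K_Y$ is not pseudo-effective, so $Y$ is birationally ruled. By \eqref{eq: extraction}, the exceptional curves have geometric genus zero. If $Y$ were irrational, they would all be vertical, and $X$ would carry a nonzero class of square zero. Hence $Y$ is rational.

For a nonzero effective exceptional cycle $N$, we have $H^1(\Oo_Y)=0$ and $H^0(K_Y+N)=0$. Therefore $H^1(\Oo_N)=0$, and in particular
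\begin{equation}\label{eq: rational}
\chi(\Oo_N)\geq1.
\end{equation}
So the exceptional locus over each point is an snc tree of smooth rational curves \cite{Art66}. For an exceptional curve $E_i$, put $k_i=K_Y\cdot E_i\geq0$. Its coefficient in $\Delta$ is $c(E_i)=\sum_jG_{ij}k_j$.

\medskip

\noindent\textbf{Step 2}. We analyze one vertex $E$ of such a tree.

The \emph{branches} at $E$ are the connected components of the tree with $E$ removed. They correspond to the singular points $P$ on the extraction of $E$. Let $r_i$ be the coefficients of the pullback of $E$ along a branch, and let $q_P$ be the coefficient of the curve adjacent to $E$. Write $E^2$ for the self-intersection on the extraction and $-n_E$ for the one on $Y$. Then
$$\delta_X(P)=q_P+\sum_ir_ik_i,\qquad n_E=|E^2|+\sum_Pq_P.$$
By \eqref{eq: extraction}, we have $|E^2|\leq2\Lambda/\varepsilon$ and $\sum_P\delta_X(P)\leq2\Lambda/\alpha$. Hence $n_E\leq C:=2\Lambda/\varepsilon+2\Lambda/\alpha$. A non-exceptional curve on $Y$ is $K_Y$-negative. So every curve on $Y$ has self-intersection at least $-C$.

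Choose an integer $M_0$ so large that $\eta=\Lambda p^2/M_0$ satisfies
$$2\eta<\alpha/2,\qquad 2\eta/\varepsilon+4\eta/\alpha<1.$$
Call a branch \emph{heavy} if its index exceeds $M_0$, and \emph{light} otherwise. For a heavy branch of either type in Theorem \ref{thm: adjunction},
$$d_P\geq\lambda-\eta,\qquad\alpha(\delta_X(P)-1)\leq d_P-\lambda+\eta.$$

Suppose that $E$ has two heavy branches. By \eqref{eq: extraction}, the sum of $a(E)|E^2|$ and all the other $d_P$ is at most $2\eta$. Every branch has $d_P\geq\alpha/2$, so there is no third branch. The two heavy branches satisfy $d_P\leq\lambda+\eta$, so $q_P\leq\delta_X(P)\leq1+2\eta/\alpha$. Also $|E^2|\leq2\eta/\varepsilon$. Thus $n_E<3$. In other words, \emph{a vertex with two heavy branches is a $(-2)$-curve of valence two}.

\medskip

\noindent\textbf{Step 3}. We reduce to bounding the length of a chain.

Fix a point that is not Du Val. Start at a leaf of its tree, and move into a heavy branch as long as this is possible without turning back. Whenever the branch just left behind is light, restart the path at the current vertex. We obtain a path $v_0,\dots,v_L$, with $L\geq0$, such that:
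\begin{itemize}
\item every interior vertex has two heavy branches;
\item every branch at $v_0$ or $v_L$ that is disjoint from the path is light.
\end{itemize}
Contract these light branches. The intersection matrix of the $v_j$ then has bounded entries, which lie in $\frac1M\Zz$ with $M=M_0!$. The inverse matrices of the light branches also have entries in $\frac1M\Zz$. So a bound on $L$ gives a bound on the index. Assume from now on that $L$ is large.

The interior vertices are $(-2)$-curves of valence two, so the numbers $c(v_j)$ form an arithmetic progression. Some $E_i$ has $k_i\geq1$. It is an end of the path or lies in a light branch at an end, say $v_0$. Let $r_i$ be its coefficient in the pullback of $v_0$ from the extraction of $v_0$. Then
$$c(v_0)\geq G_{v_0v_0}\,r_i\geq\frac{\varepsilon}{2\Lambda M_0}=:c_0.$$
Hence $c(v_j)\geq c_0/2$ for $j\leq L/2$.

\medskip

\noindent\textbf{Step 4}. We use a ruling to show that the progression has slope close to $\pm1$.

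Choose a birational morphism from $Y$ to a Hirzebruch surface, and let $f$ be the fiber class. Let $e_b$ be the total transforms of the exceptional curves of the successive blow-ups, with centers $x_b$. Write $\Delta=\Delta^h+\Delta^v$ for the horizontal and vertical parts, and put
$$\Theta=-K_Y-\Delta^v=-(K_Y+\Delta)+\Delta^h.$$
Since $-(K_Y+\Delta)$ is nef, the coefficients of $\Delta^h$ have sum at most $2$. Therefore $\Theta^2\geq(\Delta^h)^2\geq-4C$. The image of $\Theta$ on the Hirzebruch surface has square at most $8$. It follows that
\begin{equation}\label{eq: count}
\sum_b(\Theta\cdot e_b)^2\leq8+4C.
\end{equation}

At most $4/c_0$ of the $v_j$ with $j\leq L/2$ are horizontal. So the path contains consecutive interior vertices $V_1,\dots,V_\ell$ that are contracted on the Hirzebruch surface and have only vertical neighbors, where $\ell\to\infty$ as $L\to\infty$. Each $V_j$ has the form $e_a-e_b$. After renumbering, and reversing the chain if necessary, $V_j=e_j-e_{j+1}$. We have $\Theta\cdot V_j=0$. Hence $\mu=\Theta\cdot e_j$ is independent of $j$, and it is nonnegative. By \eqref{eq: count}, $\ell\mu^2\leq8+4C$.

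The center $x_{j+1}$ is the only one that lies on $V_j$. If another fiber component passes through $x_{j+1}$, then it passes through all of $x_1,\dots,x_{j+1}$, which forces $j+1\leq C$. So for $C\leq j<\ell$ we have
$$\mu=1-\Delta^v\cdot e_{j+1}=1-c(V_j)+c(V_{j+1}).$$
Thus the common difference of the progression is $\pm s$, where $s=1-\mu$, and $\mu\to0$ as $L\to\infty$.

\medskip

\noindent\textbf{Step 5}. We derive a contradiction to \eqref{eq: rational}.

Reverse the path if necessary, so that $c(v_j)=c(v_0)-js$. Then $c(v_0)\geq L/2$. Let $\Phi=v_0+\sum r_iE_i$ be the pullback of $v_0$ along its light branches off the path. The cycle $M\Phi$ is integral. By Step 2, $\kappa=K_Y\cdot\Phi$ lies in $[0,2C]$. Put $\rho=-\Phi\cdot v_0\in\frac1M\Zz$. The equality $\Delta\cdot\Phi=-\kappa$ reads
$$(\rho-1)\,c(v_0)=\kappa-s.$$
Since $c(v_0)$ is large, $\rho=1$ and $\kappa=s$. Consider the integral cycle
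$$N=M\Phi+\sum_{j=1}^{M-1}(M-j)v_j.$$
It satisfies $N\cdot v_0=-1$ and is orthogonal to its other components. Hence $N^2=-M$ and $K_Y\cdot N=Ms$. This gives $\chi(\Oo_N)=M\mu/2$, which is less than $1$ for large $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: global}}
Suppose that there is a sequence of such weighted pairs with components $S$ whose coefficients increase strictly. We omit the index of the sequence and pass to subsequences freely.

By Lemmas \ref{lem: mmp} and \ref{lem: fibration}, we may assume that $X$ has Picard number one. Numerical classes are then ordered by their degree. After exchanging the sides, we can arrange that
\begin{equation}\label{eq: side}
\alpha K_X\leq\beta\pi^*K_Z,\qquad\text{and hence}\qquad\alpha>0\quad\text{and}\quad-2\alpha K_X\geq B>0.
\end{equation}
There are three cases.

\medskip

\noindent\textbf{Case 1}. Some exceptional divisor $E$ has $a(E)=0$.

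Pass to the extraction of $E$, which has Picard number two. If $S$ meets $E$, we contradict Corollary \ref{cor: curve}(2). Otherwise apply Lemma \ref{lem: mmp} to $S$. A fibration contradicts Lemma \ref{lem: fibration}. The only alternative is to contract one curve $R$ with $S\cdot R>0$. Then $R\neq E$, and $S$ meets $E$ on the new surface. This again contradicts Corollary \ref{cor: curve}(2).

\medskip

\noindent\textbf{Case 2}. There are exceptional divisors $E$ such that $a=a(E)>0$ decreases strictly to zero.

Extract $E$. Its coefficient $w(E)-a$ increases strictly, so the coefficients still lie in a DCC set. Apply Lemmas \ref{lem: mmp} and \ref{lem: fibration} to $E$ in place of $S$. We may thus assume that $X$ has Picard number one, that \eqref{eq: side} holds, and that $E$ is a component of $B$.

By Theorem \ref{thm: acc}, the pair $(X,B+aE)$ is eventually lc. By Corollary \ref{cor: curve}(1), the positive number
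$$aE^2=(\KK_X+B+aE)\cdot E$$
is bounded away from zero. Hence $E^2\to\infty$. In view of \eqref{eq: side}, $X$ is not $\Pp^2$. So the minimal resolution $Y$ has a $\Pp^1$-fibration. Let $f$ be a general fiber and $F$ its image in $X$.

We have $-K_X\cdot F\leq2$, so $E\cdot F$ is bounded by \eqref{eq: side}. Therefore $F^2=(E\cdot F)^2/E^2\to0$. The curve $E$ is horizontal on $Y$, since otherwise $E^2\leq F^2$. For a horizontal exceptional curve $E_j$ on $Y$,
$$F^2=\sum_{i,i'}G_{ii'}(E_i\cdot f)(E_{i'}\cdot f)\geq G_{jj}.$$
By \eqref{eq: extraction}, $0\leq a(E_j)\leq2\Lambda G_{jj}\leq2\Lambda F^2\to0$. So the crepant coefficients $w(E_j)-a(E_j)$ are eventually positive, and they form a DCC set. Lemma \ref{lem: fibration} now shows that $w(E)-a$ lies in a finite set, which is a contradiction.

\medskip

\noindent\textbf{Case 3}. There is a fixed $\varepsilon>0$ such that $a(E)\geq\varepsilon$ for all exceptional $E$.

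Let $X'\to X$ be the minimal resolution of the points that are not Du Val. By Proposition \ref{prop: index}, there is a fixed integer $I$ such that pullbacks of Weil divisors to $X'$ have coefficients in $\frac1I\Zz$.

The surface $X'$ is projective with Du Val singularities, and $K_{X'}$ is not pseudo-effective. Its MMP ends with a Mori fiber space with Du Val singularities \cite{Tan14}. Let $H$ be the pullback to $X'$ of a fiber if the base is a curve, and of the anticanonical divisor if the base is a point. Then $H$ is a nonzero nef Cartier divisor with $-K_{X'}\cdot H\leq9$.

For a Weil divisor $D$ on $X$, write $D\cdot H$ for the degree of its pullback. This lies in $\frac1I\Zz$, and it is positive when $D$ is effective and nonzero. We have $-9\leq K_X\cdot H<0$. By \eqref{eq: side},
$$-9\alpha\leq\beta\pi^*K_Z\cdot H\leq9\alpha.$$
Hence $B\cdot H=-\KK_X\cdot H$ lies in a finite set. By Lemma \ref{lem: dcc}, so does the coefficient of $S$. This contradiction completes the proof.\qed

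\section{Proofs of the main theorems}\label{sec: proofs}

\subsection{Counterexamples}
In this subsection $t>1-\frac1p$ and $\theta=1-(1-t)p\in(0,1]$.

\begin{proof}[Proof of Theorem \ref{thm: failure}(1)]
Choose coordinates $x,y,\dots$ such that $\partial_x$ is one of the generators of $\Ff$ and $\partial_y$ is not. For positive integers $m,j$ with $p\nmid m$ and $N:=m+jp>mp$, put
$$f=x^p-y^m+xy^j,\qquad c=1-t+\frac{\theta m+(1-t)p}{N}.$$
Since $\partial_xf=y^j$, the divisor $D=\{f=0\}$ is reduced. We claim that its threshold is $c$. The ratios $m/N$ with $m$ large are dense in $[0,\frac1p]$, so the claim implies (1).

Let $v$ be a divisorial valuation centered on $\Aa^n$, and write $A_t=(1-t)A_X+tA_{\Ff}$. Apply \eqref{eq: jacobian} to $x$ or $f$, together with the other coordinates along $\Ff$. This gives
$$A_{\Ff}(v)\geq\max\{v(x),\ v(f)-jv(y)\}.$$
For $\zeta\geq0$, put
$$\phi(\zeta)=(1-t)(m+p+\zeta)+t\max\{m,\ mp+\zeta-jp\}.$$
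The function $\phi(\zeta)-c(mp+\zeta)$ vanishes at $\zeta_0=N-mp$. To the left of $\zeta_0$ its slope is $1-t-c<0$. Evaluating at $\zeta=0$ gives $c\leq\frac1p+\frac{1-t}m\leq1$. To the right of $\zeta_0$ its slope is $1-c\geq0$. So the function is nonnegative.

We now show that $A_t(v)\geq c\,v(f)$. If the center of $v$ is not contained in $\{x=y=0\}$, then either $v(f)=0$ or $\partial_xf$ is a unit at the center. In both cases $A_t(v)\geq v(f)$. So assume that $v(x),v(y)>0$.

If $pv(x)\neq mv(y)$, then $v(f)=\min\{pv(x),mv(y)\}$. Hence
$$A_t(v)\geq v(x)+(1-t)v(y)\geq\Big(\frac1p+\frac{1-t}m\Big)v(f)\geq c\,v(f).$$
Otherwise, rescale so that $v(x)=m$ and $v(y)=p$. Choose integers $a,b$ with $am+bp=1$, and use the toric chart with coordinates $s=x^ay^b$ and $\chi=x^p/y^m$, where $\chi$ is invertible. Up to units of this chart, $x=s^m$, $y=s^p$, and
$$f=s^{mp}\big(\chi-1+\chi^{e}s^{\zeta_0}\big)$$
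for some integer $e$. The second factor and $s$ define an snc divisor near $s=0$. With $\zeta=v(f)-mp$, we get $A_X(v)\geq m+p+\zeta$. Thus $A_t(v)\geq\phi(\zeta)\geq c\,v(f)$.

For the opposite inequality, take the monomial valuation with $v(s)=1$ and $v(\chi-1)=\zeta_0$, and with weight zero on the remaining coordinates. Then $A_X(v)=m+p+\zeta_0$ and $v(f)\geq N$. In characteristic $p$ we have $x\partial_x\chi=0$. So $x\partial_x=a\,s\partial_s$ is a logarithmic vector field along $v$, which gives $A_{\Ff}(v)\leq v(x)=m$. Therefore $A_t(v)\leq\phi(\zeta_0)\leq c\,v(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: failure}(2)]
First let $n=2$. Fix a very ample divisor $H$ on an abelian surface $Z$. Let $X=\{z^p=s\}$ be the cover defined by a general section $s$ of $plH$, and let $\Ff$ be generated by $\partial_z$. By \cite[\S3]{Ber24}, $X$ has only $A_{p-1}$ singularities, and
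$$K_X\equiv(p-1)lH,\qquad K_{\Ff}\equiv-lH.$$
Here and below we omit pullbacks. Hence $K_t\equiv-\theta lH$.

The sections $hz-g$, with $h\in H^0(Z,H)$ and $g\in H^0(Z,(l+1)H)$, form a very ample linear system on $X$. Let $D_l$ be the sum of $p+1$ general members, and put
$$b_l=\frac{\theta l}{(p+1)(l+1)}<\frac1{p+1}.$$
Then $K_t+b_lD_l\equiv0$, and $b_l$ is strictly increasing.

The divisor $D_l$ is snc and lies in the smooth locus, so $A_X(v)\geq v(D_l)$ for all $v$. It remains to prove that $v(D_l)\leq(p+1)A_{\Ff}(v)$. Choose a closed point $P$ in the center of $v$, and put $\xi=z-z(P)$. For a component $f=hz-g$, inequality \eqref{eq: jacobian} gives
$$A_{\Ff}(v)\geq v(\xi)\geq0,\qquad A_{\Ff}(v)\geq v(f)-v(h).$$
At most two components pass through $P$. If $h(P)\neq0$ for each of them, then $v(D_l)\leq2A_{\Ff}(v)$, as required.

Otherwise, by generality, only one component passes through $P$, and $h$ and $g'=g-z(P)h$ are local coordinates on $Z$. Write $\xi^p=c_1h+c_2g'$. Since $X$ and the curve $f=h\xi-g'=0$ are smooth at $P$, the function $c_1$ is a unit. Substituting for $g'$ gives
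$$(c_1+c_2\xi)h=\xi^p+c_2f.$$
So either $v(f)\leq pv(\xi)$, or $v(h)=pv(\xi)$. In both cases $v(f)\leq(p+1)A_{\Ff}(v)$.

For general $n$ and $r$, take the product with abelian varieties of dimensions $r-1$ and $n-r-1$, and add the tangent directions of the first one to $\Ff$. The same inequalities hold.
\end{proof}

\subsection{Proofs of Theorem \ref{thm: main} and Corollary \ref{cor: accumulation}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
If (1) holds, the weights in \eqref{eq: weights} are nonnegative, and $\Qq(\alpha,\beta)=\Qq(t)$. Theorems \ref{thm: global}, \ref{thm: acc}, and \ref{thm: polytope} then give (2), (3), and (4).

If (1) fails, then (2) and (3) fail by Theorem \ref{thm: failure}. Choose $v_0\in(1-t,\frac1p)$ outside $\Qq(t)$. Its envelope is $\Rr$, and there are thresholds slightly larger than $v_0$ and arbitrarily close to it. So (4) fails as well.
\end{proof}

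\begin{proof}[Proof of Corollary \ref{cor: accumulation}]
Suppose that $t\leq1-\frac1p$, and let $c$ be an irrational accumulation point. By Theorem \ref{thm: main}(3), it is a limit from above. Apply Theorem \ref{thm: main}(4) to the vector formed by the nonzero elements of $\Gamma$ and $c$. Its envelope is the line on which only the last coordinate varies. So every threshold larger than $c$ exceeds $c$ by a fixed amount, which is a contradiction. The converse follows from Theorem \ref{thm: failure}(1).
\end{proof}

\subsection{Proof of Theorem \ref{thm: comparison}}
Let $K=k(X)$, $n=\dim X$, and $c=t+\frac1p\leq1$. Let $v$ be a multiple of $\ord_E$ for a prime divisor $E$ over $X$, and let $\nu$ be the $v$-order of $du$ in $\Omega^1(\log E)$. Since $du$ generates the conormal sheaf of $\Ff$, we have $A_{\Ff}(v)=A_X(v)-\nu$. So the log discrepancy of $v$ for $(X,\Ff,B,t)$ is
$$a(v)=A_X(v)-t\nu-v(B).$$

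For every $h\in K$ we have $v(u-h^p)\leq\nu$. Choose $h$ so that $f_1=u-h^p$ has maximal value. Then either $\ord_Ef_1$ is prime to $p$, or its leading coefficient is not a $p$-th power. In both cases $\dlog f_1$ is part of a basis $\dlog f_1,\dots,\dlog f_n$ of $\Omega^1(\log E)$ at the generic point of $E$. In particular $v(f_1)=\nu\geq0$, and $v(h)\geq0$.

Extend $v$ to the monomial valuation $w$ of $K(g)$ with $w(g-h)=\nu/p$. Then $A_{X\times\Aa^1}(w)=A_X(v)+\nu/p$ and $w(g^p-u)=\nu$. So the log discrepancy of $w$ for the usual pair equals $a(v)$. This proves the ``if'' direction.

Conversely, let $w$ be a divisorial valuation centered on $X\times\Aa^1$. If $w$ is trivial on $K$, then it is given by a prime divisor dominating $X$, whose coefficient is at most $c\leq1$. Otherwise let $v=w|_K$, choose $h$ and the $f_i$ as above, and put $\sigma=w(g^p-u)$ and $\tau=w(g-h)$.

A local generator of $\omega_X$ has the form $\varphi\bigwedge_i\dlog f_i$ with $v(\varphi)=A_X(v)$. Its product with $dg$ equals its product with $d(g-h)$. Wedge products of logarithmic differentials have at most logarithmic poles, and $df_1=-d(g^p-u)$. We therefore get the two bounds
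$$A_{X\times\Aa^1}(w)\geq A_X(v)+\tau,\qquad A_{X\times\Aa^1}(w)\geq A_X(v)+\tau+\sigma-\nu.$$
Note that $(g-h)^p=(g^p-u)+f_1$. If $\sigma\leq\nu$, then $\tau\geq\sigma/p$, and the first bound gives
$$A_{X\times\Aa^1}(w)-c\sigma\geq A_X(v)-t\sigma\geq A_X(v)-t\nu.$$
If $\sigma>\nu$, then $\tau=\nu/p$, and the second bound gives the same conclusion because $c\leq1$. Thus the log discrepancy of $w$ is at least $a(v)$.\qed

\end{document}
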